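\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\bigskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\title{Unconditional Existence for the Time-incremental Contact Problem with Coulomb Friction in 2D Anisotropic Elasticity}
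\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time-incremental contact problem with Coulomb friction in plane linear elasticity is proved to have a solution for every continuous elastic modulus tensor and every continuous friction coefficient, however large. Ballard and Iurlano obtained existence under an upper bound on the friction coefficient, which is infinite for isotropic materials but finite for general anisotropic ones. They also showed that steady sliding can be impossible beyond this bound, which was therefore regarded as optimal. We show that the incremental problem needs no such bound. Above the critical value, a very short arc can stay stuck to the obstacle while its surroundings are detached, and a large number of such arcs acts as a layer of springs. The proof starts from a friction law truncated at the critical value, and gradually transfers the forces that violate the Coulomb law to springs carried by thinner and thinner sets.
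\end{abstract}

\section{Introduction}

A piece of chalk pushed along a blackboard at the wrong angle does not slide, because the friction force draws its tip into the board. The same mechanism is present at the boundary of an anisotropic elastic body. There, a concentrated tangential force generally produces a normal displacement with a logarithmic singularity, just as a normal force does. If the friction coefficient is large, the tangential force can prevail, and an admissible reaction of the obstacle then pulls the boundary towards the obstacle. This happens at all small scales, and it destroys the compactness on which the existence theory for frictional contact has been built.

This article shows that, in two dimensions, the problem arising at each step of a time discretization nevertheless always has a solution. The three subsections below contain the statement, a comparison with earlier work and an outline of the proof.

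\subsection{Formulation of the problem and main result}

Let $\Omega\subset\mathbb{R}^2$ be a bounded connected open set of class $C^{1,1}$, with outward unit normal $\mathbf n$ and unit tangent $\boldsymbol\tau$. Vectors on the boundary are written $\mathbf u=u_n\mathbf n+u_t\boldsymbol\tau$. We make the following hypotheses throughout.
\begin{itemize}
\item[(H1)] $\partial\Omega=\overline\Gamma_U\cup\overline\Gamma_T\cup\overline\Gamma_C$, where $\Gamma_U,\Gamma_T,\Gamma_C$ are disjoint and relatively open. The set $\Gamma_U$ is nonempty, and $\Gamma:=\overline\Gamma_C$ is a finite union of arcs or closed curves, at positive distance from $\Gamma_U$.
\item[(H2)] The elastic modulus tensor $\bL$ is continuous on $\overline\Omega$. At each point it is a symmetric positive definite operator on symmetric matrices.
\item[(H3)] The loads are $\mathbf F\in L^2(\Omega;\mathbb R^2)$ and $\mathbf T\in L^2(\Gamma_T;\mathbb R^2)$. The gap $g$ and the tangential displacement $w$ at the previous time step belong to $H^{1/2}(\Gamma_C)$. The friction coefficient $f:\Gamma\to[0,+\infty[$ is continuous.
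\end{itemize}
With $\be(\mathbf u)$ the linearized strain and $\mathbf t:=\bL\be(\mathbf u)\,\mathbf n$ the traction, the time-incremental Signorini-Coulomb problem formally reads:
\begin{equation}\label{eq:SC}
\left\{\;
\begin{aligned}
&\operatorname{div}\bL\be(\mathbf u)+\mathbf F=\mathbf 0\ \text{ in }\Omega,\qquad \mathbf u=\mathbf 0\ \text{ on }\Gamma_U,\qquad \mathbf t=\mathbf T\ \text{ on }\Gamma_T,\\
&u_n\le g,\qquad t_n\le0,\qquad t_n\,(u_n-g)=0\quad\text{ on }\Gamma_C,\\
&|t_t|\le -ft_n,\qquad t_t\,(u_t-w)=ft_n\,|u_t-w|\quad\text{ on }\Gamma_C.
\end{aligned}
\right.
\end{equation}
Set $V:=\{\mathbf u\in H^1(\Omega;\mathbb R^2)\mid \mathbf u=\mathbf 0\text{ on }\Gamma_U\}$. Traces are identified with their quasi-continuous representatives, so that they can be integrated against nonnegative measures belonging to $H^{-1/2}$ (see Appendix~A).

\begin{defi}\label{def:sol}
A \emph{solution} of \eqref{eq:SC} consists of $\mathbf u\in V$ and two measures $t_n,t_t\in H^{-1/2}(\partial\Omega)$ supported in $\Gamma$, such that $t_n\le0$, $|t_t|\le-ft_n$, $u_n\le g$ on $\Gamma_C$, and:
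\begin{gather*}
\forall\boldsymbol\psi\in V,\qquad\int_\Omega\be(\mathbf u):\bL\be(\boldsymbol\psi)=\int_\Omega\mathbf F\cdot\boldsymbol\psi+\int_{\Gamma_T}\mathbf T\cdot\boldsymbol\psi+\int_\Gamma\psi_n\dd t_n+\int_\Gamma\psi_t\dd t_t,\\
\int_\Gamma(u_n-g)\dd t_n=0,\qquad \int_\Gamma(u_t-w)\dd t_t=\int_\Gamma f\,|u_t-w|\dd t_n .
\end{gather*}
\end{defi}

This is the usual notion of weak solution. Indeed, the conditions on $t_t$ give:
\[
\forall\boldsymbol\psi\in V,\qquad \int_\Gamma(\psi_t-u_t)\dd t_t\ \ge\ \int_\Gamma f\bigl(|\psi_t-w|-|u_t-w|\bigr)\dd t_n .
\]
For Lipschitz $f$, this means that $u_n=At_n$, where $A$ is the operator of \cite[Definition~2.3]{BI}. The contact conditions then say that $\langle At_n-g,\hat t-t_n\rangle\ge0$ for all $\hat t\le0$, which is the variational inequality studied there.

\begin{theo}\label{thm:main}
Under hypotheses {\rm(H1)--(H3)}, problem~\eqref{eq:SC} has a solution.
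\end{theo}

Since $w$ is arbitrary, the time-stepping scheme for the quasistatic problem can therefore always be continued.

\subsection{Historical background}

Problem~\eqref{eq:SC} goes back to Duvaut and Lions~\cite{DL}. The first existence theorems are due to Ne\v cas, Jaru\v sek and Haslinger~\cite{NJH} and to Jaru\v sek~\cite{J}. They were improved by Eck and Jaru\v sek~\cite{EJ} and extended to continuous time by Andersson~\cite{A}. All of them derive compactness from a regularity estimate that holds only for small friction.

The closest work is that of Ballard and Iurlano~\cite{BI}. They associate with $\bL$ a function $\alpha$ on $\Gamma$, recalled in Subsection~\ref{sec:red}, which vanishes for isotropic materials. Using pseudomonotone operators, they prove existence for Lipschitz $\bL$ and $f$ under the condition:
\begin{equation}\label{eq:BI}
\sup_{\Gamma_C}f|\alpha|<1
\end{equation}
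(\cite[Theorem~3.12]{BI}). They also prove that steady sliding on a half-plane can have no solution when \eqref{eq:BI} fails (\cite[Corollary~3.5]{BI}). On this basis, \eqref{eq:BI} is presented as optimal in~\cite{BI}, and again in their later study of the continuous-time problem~\cite{BI2}.

Theorem~\ref{thm:main} removes condition~\eqref{eq:BI}, and replaces Lipschitz continuity of $\bL$ and $f$ by continuity. It is consistent with the nonexistence result just mentioned. In steady sliding, every contact point is required to slip in a given direction, whereas in \eqref{eq:SC} it may stick. Our construction makes essential use of this freedom.

The threshold $f|\alpha|=1$ is a local counterpart of the one found by Klarbring~\cite{K} for a system with two degrees of freedom. The stuck arcs used below are small-scale versions of the wedged configurations studied, for instance, in~\cite{HIO}.

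\subsection{Strategy of proof and plan of the article}

The following picture guides the proof. Let $y$ be the displacement of the boundary relative to the obstacle, its first component being the gap. A reaction $r$ spread over an arc of small length $\ell$ shifts $y$ on that arc by about $\log(1/\ell)\,Br$, where $B$ is a positive definite matrix. A reaction in the direction $-B^{-1}y$ can thus bring a short arc to the stuck state $y=0$. When $f|\alpha|>1$, this direction belongs to the Coulomb cone for all $y$ in a certain sector $W$. Many such arcs should then act together as a force density $-mB^{-1}y$ with $m\ge0$. This is the `strange term' of Cioranescu and Murat~\cite{CM}.

We therefore study auxiliary problems in which the friction coefficient is truncated at $1/|\alpha|$ in the dangerous direction of slip, and springs $-mB^{-1}y$ are added where $y\in W$. Each of them has a nonempty weakly compact set of solutions. These solutions violate the contact and friction laws in two ways: they may slip with the truncated coefficient, and the springs act where $y\neq0$. We reduce the first error by adding stiff springs. We reduce the second by concentrating all the springs on short arcs, where $y$ becomes small. Both operations can be performed so that the new solution set lies in any prescribed weak neighborhood of the old one. As the total error is weakly upper semicontinuous, a nested sequence of neighborhoods yields an exact solution.

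This scheme is inspired by convex integration (see for example~\cite{MS}). Here it is applied to whole solution sets, since individual solutions of the auxiliary problems are not known to be stable.

Section~\ref{sec:lin} contains the linear theory, and Section~\ref{sec:ex} the existence proof. In each of them, the most technical proof is left to the last subsection. Appendix~A lists the classical facts of potential theory that are used. The argument relies on the logarithmic kernel and does not address three-dimensional bodies.

\section{The elastic response to measure-valued tractions}\label{sec:lin}

\subsection{Measures of finite energy}

We use the notation of Appendix~A. The space $H:=H^{1/2}(\partial\Omega)$ has scalar product $\mathscr E$ and norm $\|\cdot\|$, and its dual $H^*$ has norm $\|\cdot\|_*$. The Riesz isomorphism $S:H^*\to H$ has a symmetric kernel $\Phi\ge0$ such that $\Phi(x,x')+\log|x-x'|$ is continuous. We write $t^\pm:=\max\{\pm t,0\}$, and we identify functions on $\Gamma$ with measures through the arc length ${\rm d}x$.

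Let $\mathscr M$ be the space of measures $\mu$ on $\Gamma$ with $|\mu|\in H^*$. The notation $\mu^k\rightharpoonup\mu$ means that $\mu^k\to\mu$ weakly-* \emph{and that the total variations $|\mu^k|$ are bounded in $H^*$}. It implies weak convergence in $H^*$. For a Borel function $\varphi$ on $\Gamma$, set:
\[
\|\varphi\|_\circ:=\sup\Bigl\{\int|\varphi|\dd\nu\Bigm|\nu\in\mathscr M,\ \nu\ge0,\ \|\nu\|_*\le1\Bigr\}.
\]
This seminorm increases with $|\varphi|$, and it is bounded both by $\|\varphi\|$ and by $C\sup|\varphi|$. We write $\varphi^k\simeq\psi^k$ when $\|\varphi^k-\psi^k\|_\circ\to0$.

A function is called \emph{regular} if it is a $\|\cdot\|_\circ$-limit of continuous functions. Elements of $H$ are regular. Regularity is preserved by sums, by multiplication by continuous functions and by composition with Lipschitz maps. If $\varphi$ is regular and $\mu^k\rightharpoonup\mu$, then $\varphi\mu^k\to\varphi\mu$ weakly-*, by approximation.

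Items (ii) and (iii) below are asymptotic forms of the lower semicontinuity of potentials and of the domination principle.

\begin{lemm}\label{lem:pot}
Let $\mu^k\rightharpoonup\mu$ and $P^k:=S(\mu^k-\mu)$.
\begin{itemize}
\item[(i)] If $\phi\in C^0(\Gamma)$, then $S\bigl(\phi(\mu^k-\mu)\bigr)\simeq\phi P^k$.
\item[(ii)] If $\mu^k\ge0$, then $(P^k)^-\simeq0$.
\item[(iii)] If $\mu^k\ge0$, $\psi\ge0$ is regular and $\int(P^k-\psi)^+\dd\mu^k\to0$, then $(P^k-\psi)^+\simeq0$.
\end{itemize}
\end{lemm}

\pf (i) Given $\epsilon>0$, the kernel $\Phi(x,x')(\phi(x')-\phi(x))$ is the sum of a continuous kernel and of a kernel bounded by $\epsilon\Phi$. Applied to $\mu^k-\mu$, the first gives functions tending uniformly to $0$. The second gives functions bounded by $\epsilon S|\mu^k-\mu|$, whose seminorm is at most $C\epsilon$.

(ii) The functions $\varphi^k:=(P^k)^-$ are bounded in $H$ and tend to $0$ in $L^2$, hence weakly in $H$. By~\eqref{eq:markov}:
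\[
\|\varphi^k\|^2\le\mathscr E(-P^k,\varphi^k)=\int\varphi^k\dd(\mu-\mu^k)\le\int\varphi^k\dd\mu\to0 .
\]

(iii) Take a Lipschitz function $\psi_\epsilon\ge0$ on $\partial\Omega$ with $\|\psi-\psi_\epsilon\|_\circ\le\epsilon$. Then $\varphi^k:=(P^k-\psi_\epsilon)^+$ tends weakly to $0$ in $H$, and:
\[
\|\varphi^k\|^2\le\mathscr E(P^k-\psi_\epsilon,\varphi^k)=\int\varphi^k\dd\mu^k+o(1)\le C\epsilon+o(1).
\]
Hence $\limsup\|(P^k-\psi)^+\|_\circ\le\epsilon+\sqrt{C\epsilon}$. \qed

From now on, limits of measures are weak-* limits, and we extract subsequences without mention so that they exist. For $\mu^k\rightharpoonup\mu$ and $\nu^k\rightharpoonup\nu$, define the \emph{defect measure}:
\[
[\mu,\nu]:=\lim\,\bigl(S(\mu^k-\mu)\bigr)\,\nu^k .
\]
Despite the notation, it depends on the two sequences and not only on their limits.

\begin{lemm}\label{lem:def}
The bracket is symmetric and bilinear over $C^0(\Gamma)$, and $[\mu,\mu]\ge0$. If $\mu^k,\nu^k\ge0$, then $[\mu,\nu]\ge0$. If $|\mu^k|\le\hat\mu^k$ and $|\nu^k|\le\hat\nu^k$, then $|[\mu,\nu]|\le[\hat\mu,\hat\nu]$.
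\end{lemm}

\pf For continuous $\phi,\psi$, Lemma~\ref{lem:pot}(i) shows that $\int\phi\psi\dd[\mu,\nu]$ is the limit of the scalar products in $H^*$ of $\phi(\mu^k-\mu)$ and $\psi(\nu^k-\nu)$. This gives the first assertion. The second follows from Lemma~\ref{lem:pot}(ii). For the third, expand $[\hat\mu+\mu,\hat\nu\pm\nu]+[\hat\mu-\mu,\hat\nu\mp\nu]\ge0$. \qed

In particular, the brackets of finitely many sequences form a positive semidefinite matrix of measures. Their densities with respect to a common dominating measure therefore satisfy the Cauchy-Schwarz inequality almost everywhere.

\subsection{Reduction to the boundary}\label{sec:red}

For $r=(p,q)\in H^*\times H^*$ supported in $\Gamma$, let $\mathbf u_r\in V$ be the solution of:
\[
\forall\boldsymbol\psi\in V,\qquad\int_\Omega\be(\mathbf u_r):\bL\be(\boldsymbol\psi)=\langle p,\psi_n\rangle+\langle q,\psi_t\rangle,
\]
and set $Gr:=(\mathbf u_r\cdot\mathbf n,\mathbf u_r\cdot\boldsymbol\tau)\in H\times H$. The operator $G$ is bounded, by Korn's inequality. Since $\mathbf n$ is Lipschitz and $\Gamma$ is at positive distance from $\Gamma_U$, any pair in $H\times H$ agrees near $\Gamma$ with $(\psi_n,\psi_t)$ for some $\boldsymbol\psi\in V$ of controlled norm. Hence $\|r\|_*\le C\|\mathbf u_r\|_{H^1}$ and:
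\begin{equation}\label{eq:coer}
\|r\|_*^2\le C\,\langle r,Gr\rangle .
\end{equation}

Extend $g$ and $w$ to elements of $H$, and let $\mathbf u^0\in V$ be the displacement produced by $\mathbf F$ and $\mathbf T$ alone. Our unknown is the reaction $r=(p,q):=(-t_n,-t_t)$. Then $\mathbf u=\mathbf u^0-\mathbf u_r$, and the relative displacement is:
\begin{equation}\label{eq:y}
y=(v,z):=(g-u_n,\,w-u_t)=y^0+Gr,\qquad y^0:=(g-u^0_n,\,w-u^0_t).
\end{equation}
Solving \eqref{eq:SC} amounts to finding $r\in\mathscr M\times\mathscr M$ such that, on $\Gamma$:
\begin{equation}\label{eq:law}
p\ge0,\qquad|q|\le fp,\qquad v\ge0,\qquad vp=0,\qquad zq+f|z|p=0 .
\end{equation}

We need the following description of the homogeneous half-plane. It is classical in anisotropic elasticity~\cite{Ting}, and a proof is given in \cite[Theorem~3.1]{BI}.

\begin{theo}\label{thm:half}
Let $\bL$ be constant. For every compactly supported traction $\mathbf t\in H^{-1/2}$ on the boundary of a half-plane, convolution with a fixed fundamental solution gives an equilibrium displacement $\mathbf h$, of class $H^1$ on bounded sets, with trace:
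\[
\begin{pmatrix}h_n\\h_t\end{pmatrix}=-B\,\log|\cdot|*\begin{pmatrix}t_n\\t_t\end{pmatrix}+\CC_3\,\sgn*\begin{pmatrix}-t_t\\t_n\end{pmatrix},\qquad B=\begin{pmatrix}\CC_1&\CC_2\\\CC_2&\CC_4\end{pmatrix}.
\]
The real constants $\CC_i$ depend smoothly on $\bL$, and $B$ is positive definite.
\end{theo}

The last assertion comes from Step~3 of the proof in~\cite{BI}, where $\pi B$ appears, up to the order of the coordinates, as the real part of a positive definite Hermitian matrix. By the closed graph theorem, $\mathbf t\mapsto\mathbf h$ is continuous from tractions supported in a fixed interval into $H^1$ of any bounded set.

Applying Theorem~\ref{thm:half} to $\bL(x)$ and to the tangent half-plane at $x\in\Gamma$ defines continuous functions $\CC_i(x)$ and $B(x)$. As in~\cite{BI}, we set $\alpha:=\CC_2/\CC_1$. Apart from boundedness and~\eqref{eq:coer}, the next proposition is the only property of $G$ used in Section~\ref{sec:ex}.

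\begin{prop}\label{prop:G}
If $r^k\rightharpoonup r$, then $G(r^k-r)\simeq S(Br^k-Br)$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:G}}

We may assume $r=0$. Set $\mathbf t^k:=p^k\mathbf n+q^k\boldsymbol\tau$ and $\mathbf u^k:=\mathbf u_{r^k}$, so that $\mathbf u^k\to\mathbf 0$ weakly in $H^1$. Let $\mathbf B(x)$ be the tensor with matrix $B(x)$ in the basis $(\mathbf n,\boldsymbol\tau)$. By Lemma~\ref{lem:pot}(i), it suffices to prove $\mathbf u^k\simeq\mathbf B\,S\mathbf t^k$, with $S$ acting on Cartesian components.

\step{1}{Freezing the coefficients.}
Fix a small $\epsilon>0$. Cover $\Gamma$ with finitely many discs $O_i$, centered at points $x_i\in\Gamma$ and disjoint from $\Gamma_U$. Take them so small that, in $O_i$, the tensors $\bL$ and $\mathbf B$ oscillate by at most $\epsilon$, and $\Omega$ is the subgraph of a function of slope at most $\epsilon$ over the tangent line at $x_i$. The shear $\Psi_i$ that flattens this graph satisfies $|\nabla\Psi_i^{\pm1}-\mathrm{Id}|\le\epsilon$. Choose $\phi_i\in C_c^\infty(O_i)$ with $\sum\phi_i^2\le1$ everywhere and $\sum\phi_i^2=1$ on $\Gamma$. Choose also $\chi_i\in C^\infty_c(\Psi_i(O_i))$ equal to $1$ on $\Psi_i(\operatorname{supp}\phi_i)$.

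Let $\mathbf h_i^k$ be the displacement of Theorem~\ref{thm:half} for the modulus $\bL(x_i)$, the traction being the image of the measure $\phi_i\mathbf t^k$ under $\Psi_i$. It tends weakly to $\mathbf 0$ in $H^1$ of bounded sets. Thus:
\[
\mathbf d_i^k:=\phi_i\mathbf u^k-(\chi_i\mathbf h_i^k)\circ\Psi_i
\]
tends weakly to $\mathbf 0$ in $V$. Put $\tilde{\mathbf d}_i^k:=\mathbf d_i^k\circ\Psi_i^{-1}$. Test the equation for $\mathbf u^k$ with $\phi_i\mathbf d_i^k$, and the equation for $\mathbf h^k_i$ with $\chi_i\tilde{\mathbf d}_i^k$. Both right-hand sides equal $\int\phi_i\mathbf d_i^k\cdot{\rm d}\mathbf t^k$. Terms in which a derivative falls on a cut-off function tend to $0$ by Rellich's theorem. Therefore:
\[
\int_\Omega\be(\phi_i\mathbf u^k):\bL\be(\mathbf d_i^k)=\int\be(\chi_i\mathbf h_i^k):\bL(x_i)\be(\tilde{\mathbf d}_i^k)+o(1),
\]
where the second integral is over the half-plane. Changing variables on the left and freezing $\bL$, we obtain:
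\[
\int\be(\tilde{\mathbf d}_i^k):\bL(x_i)\be(\tilde{\mathbf d}_i^k)\le C\epsilon\,\|\phi_i\nabla\mathbf u^k\|_{L^2}\|\nabla\mathbf d_i^k\|_{L^2}+o(1).
\]
Korn's inequality in a half-plane, for fields with bounded support, now gives $\|\mathbf d_i^k\|_{H^1}\le C\epsilon\|\phi_i\nabla\mathbf u^k\|_{L^2}+o(1)$, with $C$ independent of $i$ and $\epsilon$. So the function $(\sum_i|\mathbf d_i^k|^2)^{1/2}$ has $H^1$-norm at most $C\epsilon+o(1)$. Its trace dominates $|\sum_i\phi_i\mathbf d_i^k|$, whence:
\begin{equation}\label{eq:freeze}
\limsup_k\Bigl\|\mathbf u^k-\sum_i\phi_i\,\mathbf h_i^k\circ\Psi_i\Bigr\|_\circ\le C\epsilon .
\end{equation}

\step{2}{The half-plane terms.}
Since $\Phi\ge0$, every short arc $I$ satisfies:
\begin{equation}\label{eq:arc}
|\mathbf t^k|(I)^2\,\bigl(\log(1/|I|)-C\bigr)\le\bigl\||\mathbf t^k|\bigr\|_*^2\le C .
\end{equation}
The convolutions with $\sgn$ in the trace of $\mathbf h_i^k$ are therefore bounded and equicontinuous. They tend to $0$ as distributions, hence uniformly. (The uniform convergence of such terms is the key observation of \cite[Theorem~2.16]{BI}.) Moreover, the kernel $\Phi(x,x')+\log|\Psi_i(x)-\Psi_i(x')|$ is continuous. With Lemma~\ref{lem:pot}(i), we get:
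\[
\phi_i\,\mathbf h_i^k\circ\Psi_i\simeq\phi_i\,\mathbf B(x_i)\,S(\phi_i\mathbf t^k)\simeq\phi_i^2\,\mathbf B(x_i)\,S\mathbf t^k .
\]
As $|\sum_i\phi_i^2\mathbf B(x_i)-\mathbf B|\le\epsilon$ on $\Gamma$, estimate~\eqref{eq:freeze} yields $\limsup\|\mathbf u^k-\mathbf B\,S\mathbf t^k\|_\circ\le C\epsilon$. Since $\epsilon$ is arbitrary, the proof is complete. \qed

\section{Existence for arbitrary friction}\label{sec:ex}

\subsection{The truncated friction law with springs}

We begin with some pointwise algebra. Define the continuous functions:
\[
f_\pm:=\frac{f}{\max\{1,\pm f\alpha\}},\qquad e_\pm:=(1,\mp f_\pm),\qquad
\omega:=\begin{cases}\sgn(\alpha)\,\dfrac{f|\CC_2|-\CC_1}{f\CC_4-|\CC_2|}&\text{if }f|\alpha|>1,\\[1ex]0&\text{otherwise.}\end{cases}
\]
On $\{f|\alpha|\ge1\}$, the denominator in $\omega$ is at least $\beta:=\det B/|\CC_2|>0$. The vectors $e_\pm$ lie in the Coulomb cone $\{p\ge0,\ |q|\le fp\}$, and:
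\begin{equation}\label{eq:e}
(Be_\pm)_1\ge0\ \text{ on }\Gamma,\qquad Be_\pm=(0,\mp\beta)\ \text{ on }\{\pm f\alpha\ge1\}.
\end{equation}
At each $x\in\Gamma$, let $\zeta$ be the linear form on $\mathbb R^2$ defined by:
\begin{equation}\label{eq:zeta}
\zeta\bigl(B(p,q)\bigr):=\alpha q-f|\alpha|p .
\end{equation}
Thus $\zeta(Br)\le0$ for all $r$ in the Coulomb cone. Explicitly:
\begin{equation}\label{eq:zeta2}
\zeta(v,z)=\frac{\alpha\,(\CC_1+f|\CC_2|)\,z-|\alpha|\,(|\CC_2|+f\CC_4)\,v}{\det B}.
\end{equation}
Changing the signs of $z$, $q$ and $\CC_2$ changes those of $\alpha$ and $\omega$, exchanges the indices $\pm$, and preserves $\zeta(y)$. By this symmetry, arguments given for $\alpha>0$ also cover $\alpha<0$.

Finally, consider the sector:
\[
W(x):=\bigl\{(v,z)\bigm|0\le v<\omega(x)\,z\bigr\},
\]
which is empty unless $f|\alpha|>1$. If $f\alpha>1$, its edges are spanned by $-Be_+$ and $-B(1,-f)$. So, for $y\in W$, the vector $(p,q):=-B^{-1}y$ is a nonzero element of the Coulomb cone. It satisfies $p+\alpha q=-v/\CC_1\le0$, so that $\zeta(y)=f|\alpha|p-\alpha q\ge2p$. In summary:
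\begin{equation}\label{eq:W}
y\in W\quad\Longrightarrow\quad -B^{-1}y\text{ lies in the Coulomb cone and }|y|\le C\,\zeta(y).
\end{equation}

\begin{defi}\label{def:Sigma}
A \emph{stiffness} is a continuous, possibly nonlocal, map $\mm$ from $L^2(\Gamma;[0,+\infty[\,\times\,\mathbb R)$ to $L^1(\Gamma)$ with the following properties: $0\le\mm(y)\le M$ for a constant $M$ independent of $y$, and $\mm(y)=0$ a.e.\ on $\{x\mid y(x)\notin W(x)\}$.

Given a stiffness, $\Sigma(\mm)$ is the set of all $r$ for which $y=(v,z)=y^0+Gr$ satisfies $v\ge0$ on $\Gamma$ and:
\[
r=\lambda_+e_++\lambda_-e_-+a,\qquad a=-\mm(y)\,B^{-1}y,
\]
with nonnegative $\lambda_\pm\in\mathscr M$ such that:
\begin{equation}\label{eq:comp}
(v+z^-)\,\lambda_+=(v+z^+)\,\lambda_-=0 .
\end{equation}
\end{defi}

The set $\Sigma(0)$ describes contact with the truncated friction coefficients $f_\pm$. For any $r\in\Sigma(\mm)$, the three terms of $r$ lie in the Coulomb cone. Hence $|q|\le fp$ and $\lambda_++\lambda_-+|a|\le Cp$. Moreover $y\cdot r\le0$, so \eqref{eq:coer} gives $\|r\|_*\le R$, with $R$ \emph{independent of $\mm$}. All the sets $\Sigma(\mm)$ are thus contained in:
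\[
\mathscr K:=\bigl\{r=(p,q)\in\mathscr M\times\mathscr M\bigm|p\ge0,\ |q|\le fp,\ \|r\|_*\le R\bigr\}.
\]
With the weak-* topology, $\mathscr K$ is compact and metrizable. Convergence in $\mathscr K$ implies $r^k\rightharpoonup r$, and $y^k\to y$ in $L^2$.

\subsection{Passing to the limit}

The next lemma requires no bound on the stiffnesses. Its main content is item~(c): at small scales, $y^k$ can deviate from its weak limit only by shrinking towards $0$.

\begin{lemm}\label{lem:lim}
Let $0\le\lambda^k_\pm\rightharpoonup\lambda_\pm$ and $a^k\rightharpoonup a$. Set $r^k:=\lambda_+^ke_++\lambda_-^ke_-+a^k$ and $s^k:=Br^k$, with limits $r=(p,q)$ and $s$. Let $y^k=(v^k,z^k)$ and $y=(v,z)$ belong to $H\times H$, with $v\ge0$ on $\Gamma$. Assume that:
\begin{gather}
y^k-y\simeq S(s^k-s),\label{eq:h1}\\
\int\bigl(|v^k|+(z^k)^-\bigr)\dd\lambda_+^k+\int\bigl(|v^k|+(z^k)^+\bigr)\dd\lambda_-^k\to0,\label{eq:h2}
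\end{gather}
and that $Ba^k=-m^ky^k$, where each $m^k\in L^\infty(\Gamma)$ is nonnegative and vanishes on $\{y^k\notin W\}$. Let $E:=\{f|\alpha|\ge1\}\cap\{\zeta(y)>0\}$. Then:
\begin{itemize}
\item[(a)] the measures $vp$, $z^-\lambda_+$, $z^+\lambda_-$ and $|y|\,|a|$ vanish on $\Gamma\setminus E$;
\item[(b)] the measure $\det(y,s)=vs_2-zs_1$ vanishes on $E$;
\item[(c)] if $0\le\nu^k\rightharpoonup\nu$, then $\lim y^k\nu^k=y\,\tilde\nu$ for some measure $\tilde\nu$ with $0\le\tilde\nu\le\nu$;
\item[(d)] if $\alpha\det(y,Ba)\le0$ on $E$, then \eqref{eq:comp} holds on the whole of $\Gamma$.
\end{itemize}
\end{lemm}

\pf Fix a finite Borel quasi-continuous representative of $y$, with $v\ge0$ everywhere on $\Gamma$. By \eqref{eq:h1}, whenever $\nu^k\rightharpoonup\nu$:
\begin{equation}\label{eq:prod}
\lim y^k\nu^k=y\,\nu+[s,\nu].
\end{equation}

\step{1}{One-sided bounds for $\zeta(y^k)$.}
Consider the nonnegative measures:
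\[
\mu^k:=-\zeta(s^k)=(f|\alpha|+\alpha f_+)\,\lambda_+^k+(f|\alpha|-\alpha f_-)\,\lambda_-^k+m^k\zeta(y^k).
\]
Their potentials satisfy $P^k:=S(\mu^k-\mu)\simeq\zeta(y)-\zeta(y^k)$, by \eqref{eq:h1} and Lemma~\ref{lem:pot}(i).

We claim that $\int\zeta(y^k)^-\dd\mu^k\to0$. The last term of $\mu^k$ does not contribute, by~\eqref{eq:W}. Where $\alpha\ge0$, the coefficient of $\lambda^k_-$ vanishes, and $\zeta(y^k)^-\le C(|v^k|+(z^k)^-)$ by~\eqref{eq:zeta2}. The case $\alpha\le0$ is symmetric, so the claim follows from~\eqref{eq:h2}.

Now observe that:
\[
\bigl(P^k-\zeta(y)^+\bigr)^+\simeq\bigl(\zeta(y^k)^--\zeta(y)^-\bigr)^+\le\zeta(y^k)^- .
\]
Items (ii) and (iii) of Lemma~\ref{lem:pot} thus give $(\zeta(y^k)^\pm-\zeta(y)^\pm)^+\simeq0$ for both signs. Consequently, for $0\le\nu^k\rightharpoonup\nu$:
\begin{equation}\label{eq:one}
\lim\zeta(y^k)^\pm\nu^k\le\zeta(y)^\pm\nu,\qquad 0\le[\mu,\nu]=\zeta(y)\,\nu-\lim\zeta(y^k)\,\nu^k\le\zeta(y)^+\nu .
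\end{equation}

\step{2}{There is no defect outside $E$.}
By \eqref{eq:W} and \eqref{eq:one}, the measure $\lim|y^k||a^k|$ is at most $C\zeta(y)^+p$. It is also carried by the closed set $\{f|\alpha|\ge1\}$, so it vanishes outside $E$. Together with~\eqref{eq:h2}, this shows that $\lim v^kp^k$ vanishes outside $E$. By~\eqref{eq:prod}:
\[
vp+\CC_1\,[p+\alpha q,\,p]=0\qquad\text{on }\Gamma\setminus E.
\]
On $\{f|\alpha|<1\}$, we use $[p+\alpha q,p]\ge(1-f|\alpha|)[p,p]$, which follows from Lemma~\ref{lem:def}. On $\{\zeta(y)\le0\}$, we have $[\mu,p]=0$ by~\eqref{eq:one}. Since $\mu^k=f|\alpha|p^k-\alpha q^k$, this gives $[p+\alpha q,p]=(1+f|\alpha|)[p,p]$ there. These two sets cover $\Gamma\setminus E$, so $vp=[p,p]=0$ on $\Gamma\setminus E$.

Let $0\le\nu^k\rightharpoonup\nu$. Applying \eqref{eq:h1} and Lemma~\ref{lem:def} to the measures $\sgn(v^k-v)\,\nu^k$ and $\sgn(z^k-z)\,\nu^k$, we find $\lim|y^k-y|\,\nu^k\le C[p,\nu]$. By the Cauchy-Schwarz inequality:
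\[
\lim|y^k-y|\,\nu^k=0\qquad\text{on }\Gamma\setminus E.
\]
This proves (c) outside $E$, with $\tilde\nu=\nu$. Taking $\nu^k=\lambda_\pm^k$ and using~\eqref{eq:h2}, then taking $\nu^k=|a^k|$ and using the beginning of this step, we obtain the rest of (a).

\step{3}{On $E$, the defect is parallel to $y$.}
By symmetry, it is enough to work on $E_+:=E\cap\{\alpha>0\}$. Formula~\eqref{eq:zeta2} gives $\alpha^+(z^k)^-\le C(\zeta(y^k)^-+|v^k|)$. With \eqref{eq:h2} and \eqref{eq:one}, we deduce $\alpha^+\lim|y^k|\lambda_-^k\le C\zeta(y)^-\lambda_-$. Hence $\lim|y^k|\lambda_-^k=0$ on $E_+$. Using \eqref{eq:prod}, \eqref{eq:e} and \eqref{eq:h2}, we obtain on $E_+$:
\[
y\otimes s+[s,s]=\lim y^k\otimes s^k=-\beta\begin{pmatrix}0&0\\0&1\end{pmatrix}\lim\,(z^k)^+\lambda_+^k-\lim m^k\,y^k\otimes y^k ,
\]
where $[s,s]$ is the matrix $([s_i,s_j])$. The right-hand side is symmetric and negative semidefinite. As $[s,s]$ is symmetric, so is $y\otimes s$, which proves (b).

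Let $y^\perp$ be a Borel unit vector field orthogonal to $y$ on $E_+$. The same identity gives $y^\perp\cdot[s,s]\,y^\perp\le0$. By the Cauchy-Schwarz inequality for densities, $y^\perp\cdot[s,\nu]=0$ on $E_+$. Since $\zeta([s,\nu])=-[\mu,\nu]$, formula~\eqref{eq:prod} becomes:
\[
\lim y^k\nu^k=y\,\Bigl(\nu-\frac{[\mu,\nu]}{\zeta(y)}\Bigr)\qquad\text{on }E_+ ,
\]
and (c) follows from~\eqref{eq:one}.

Finally, by \eqref{eq:e} and \eqref{eq:zeta2}, assertion (b) reads on $E_+$:
\[
\det(y,Ba)=\beta\,v\,\lambda_++\frac{\det B}{\alpha}\,\zeta(y)\,\lambda_- .
\]
Under the assumption of (d), we get $v\lambda_+=\lambda_-=0$ on $E_+$. Moreover $z>0$ on $E_+$, by~\eqref{eq:zeta2}. Together with (a), this proves~\eqref{eq:comp}. \qed

\begin{coro}\label{cor:stab}
Let $\mm$ be a stiffness, $0\le\lambda^k_\pm\rightharpoonup\lambda_\pm$ and $r^k=\lambda_+^ke_++\lambda_-^ke_-+b^k\rightharpoonup r$. Define $y^k$ and $y$ by~\eqref{eq:y}. Assume that $v\ge0$ on $\Gamma$, that $b^k\to-\mm(y)B^{-1}y$ strongly in $H^*\times H^*$, and that:
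\begin{equation}\label{eq:h3}
\int\bigl((v^k)^++(z^k)^-\bigr)\dd\lambda_+^k+\int\bigl((v^k)^++(z^k)^+\bigr)\dd\lambda_-^k\to0 .
\end{equation}
Then $r\in\Sigma(\mm)$.
\end{coro}

\pf By Proposition~\ref{prop:G}, \eqref{eq:h1} holds with $s^k:=B(r^k-b^k)$. The first component of $s^k$ is nonnegative, by~\eqref{eq:e}. So \eqref{eq:prod}, which uses only \eqref{eq:h1}, and Lemma~\ref{lem:def} give $\lim v^k(\lambda_+^k+\lambda_-^k)\ge0$. Hence \eqref{eq:h3} implies \eqref{eq:h2}. We conclude by Lemma~\ref{lem:lim}(d) with $a^k=0$. \qed

\begin{prop}\label{prop:Sigma}
For every stiffness $\mm$, the set $\Sigma(\mm)$ is nonempty and compact in $\mathscr K$.
\end{prop}

\pf The map $y\mapsto\mm(y)y$ is continuous in $L^2$, by dominated convergence. Corollary~\ref{cor:stab} therefore shows that $\Sigma(\mm)$ is closed.

To prove that it is nonempty, we penalize. Let $\vartheta(t):=\min\{1,(1+t)^+/2\}$, so that $\vartheta(t)+\vartheta(-t)=1$. For $y=(v,z)\in L^2(\Gamma;\mathbb R^2)$, set $y^\sharp:=(v^+,z)$ and:
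\[
\Theta_k(y):=k\,v^-\bigl(\vartheta(kz)\,e_++\vartheta(-kz)\,e_-\bigr)-\mm(y^\sharp)\,B^{-1}y^\sharp .
\]
The map $\Theta_k:L^2\to L^2$ is continuous and bounded on bounded sets, and its values lie in the Coulomb cone. The spring term has a nonnegative first component, so its scalar product with $y=y^\sharp-(v^-,0)$ is nonpositive. Hence:
\[
y\cdot\Theta_k(y)\le-k\,(v^-)^2+f\,v^-\le f^2/(4k).
\]
If $y=y^0+Gr$ with $r=t\,\Theta_k(y)$ and $t\in[0,1]$, then \eqref{eq:coer} bounds $\|r\|_*$ independently of $t$ and $k$. As $G$ is compact on $L^2(\Gamma;\mathbb R^2)$, the Leray-Schauder theorem \cite[Theorem~11.3]{GT} provides $y^k=y^0+Gr^k$ with $r^k=\Theta_k(y^k)$.

Since $|r^k|\le Cp^k$, we may assume $r^k\rightharpoonup r$. Then $y^k\to y$ in $L^2$, and $v\ge0$ because $k\int(v^k)^-\dd x\le C$. The measures $\lambda_\pm^k:=k(v^k)^-\vartheta(\pm kz^k)$ are carried by $\{v^k\le0,\ \pm z^k\ge-1/k\}$, so \eqref{eq:h3} holds. Corollary~\ref{cor:stab} gives $r\in\Sigma(\mm)$. \qed

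\subsection{Existence of a solution}

The violation of the contact and friction laws will be measured by:
\[
D(r):=\int_\Gamma\rho(y)\dd p,\qquad \rho(y):=|\omega|\,\min\{1,\zeta(y)^+\},\qquad y=y^0+Gr.
\]
Suppose that $r^k\to r$ in $\mathscr K$. The measures $-\zeta(Br^k)$ are nonnegative, so Proposition~\ref{prop:G} and Lemma~\ref{lem:pot} give $(\zeta(y^k)-\zeta(y))^+\simeq0$. As $\rho(y)$ is regular, it follows that:
\begin{equation}\label{eq:usc}
0\le\nu^k\rightharpoonup\nu\quad\Longrightarrow\quad\limsup\int\rho(y^k)\dd\nu^k\le\int\rho(y)\dd\nu .
\end{equation}
In particular, \emph{$D$ is upper semicontinuous on $\mathscr K$}. So $D(r^k)\to0$ would not suffice to conclude that $D$ vanishes at the limit. On the other hand, the sets $\{D<\delta\}$ are open, and the following proposition allows us to exploit this. It is proved in Subsection~\ref{sec:improve}.

\begin{prop}\label{prop:improve}
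Let $\mm$ be a stiffness, $U$ an open subset of $\mathscr K$ containing $\Sigma(\mm)$, and $\delta>0$. Then there is a stiffness $\mm'$ such that $\Sigma(\mm')\subset U\cap\{D<\delta\}$.
\end{prop}

Theorem~\ref{thm:main} is the case $\mm=0$, $U=\mathscr K$ of the next statement.

\begin{theo}\label{thm:precise}
Let $\mm$ be a stiffness. Every open subset $U$ of $\mathscr K$ containing $\Sigma(\mm)$ contains a solution $r$ of \eqref{eq:law}. It can be chosen so that $\alpha z\le0$ holds $p$-a.e.\ on $\{f|\alpha|>1\}$.
\end{theo}

\pf Start from $\mm_0:=\mm$ and $U_0:=U$. Proposition~\ref{prop:improve} and the compactness of the solution sets give, by induction, stiffnesses $\mm_n$ and open sets $U_n$ with:
\[
\Sigma(\mm_n)\subset U_n\subset\overline{U_n}\subset U_{n-1}\cap\{D<1/n\}.
\]
By Proposition~\ref{prop:Sigma}, we can pick $r^n\in\Sigma(\mm_n)$. Let $r$ be the limit of a subsequence. It belongs to every $\overline{U_n}$, so $r\in U$ and $D(r)=0$. The three inequalities in \eqref{eq:law} pass to the limit. To obtain the two equalities, apply Lemma~\ref{lem:lim} to the sequence $r^n$.

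\emph{Outside $E$.} By (a), $vp=0$, and $r=\lambda_\pm e_\pm$ on $\{\pm z>0\}\setminus E$. A point where $v=0$, $\pm z>0$ and $\pm f\alpha>1$ belongs to $E$, by~\eqref{eq:zeta2}. Therefore $f_\pm=f$ holds $p$-a.e.\ on $\{\pm z>0\}\setminus E$, and $zq+f|z|p=0$ outside $E$.

\emph{On $E$.} Since $D(r)=0$, we have $f|\alpha|=1$ at $p$-almost every point of $E$. Write $r=(1,\xi)\,p$ with $|\xi|\le f$. By (b), $B(1,\xi)=-\theta y$ for some $\theta\ne0$, at $p$-almost every point of $E$. Applying $\zeta$ shows that $\theta>0$. The first component then reads:
\[
0\le\CC_1(1+\alpha\xi)=-\theta v\le0 .
\]
Hence $v=0$ and $\xi=-f\sgn\alpha$. Finally $\sgn z=\sgn\alpha$ because $\zeta(y)>0$. Both equalities thus hold on $E$ as well.

The last assertion follows from $D(r)=0$, $vp=0$ and \eqref{eq:zeta2}. \qed

\begin{rem}
Where $f|\alpha|>1$, this solution never slips under load in the direction for which steady sliding loses coercivity. Its tractions are measures of finite energy, and no further regularity is claimed. Nor do we claim that the usual penalty approximations of \eqref{eq:SC} converge to a solution in that range.
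\end{rem}

\begin{rem}
Suppose that $f|\alpha|>1$ at one point. Take zero loads, $g=1$, and a constant $w$ such that $\omega w>1$ on some arc. Then $r=0$ is a solution, but it does not belong to $\Sigma(\mm)$ for $\mm(y):=\min\{1,(\omega z-v)^+\}$. Theorem~\ref{thm:precise} with $U=\mathscr K\setminus\{0\}$ gives a second solution, in which the unloaded body is wedged against the obstacle.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:improve}}\label{sec:improve}

For $r\in\Sigma(\mm)$, write $\lambda:=\lambda_++\lambda_-=p-a_1$. This measure is determined by $r$ and $\mm$, and:
\[
D(r)=\int\rho(y)\dd\lambda+\int\rho(y)\dd a_1 .
\]
Two lemmas deal with these terms in turn. The first one replaces slip at the truncated coefficient by stiff springs, which open a small gap.

\begin{lemm}\label{lem:lift}
Let $\mm$ be a stiffness, $U\supset\Sigma(\mm)$ an open set and $\delta>0$. There is a stiffness $\mm'$ such that $\Sigma(\mm')\subset U$ and $\int\rho(y)\dd\lambda<\delta$ for all $r\in\Sigma(\mm')$.
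\end{lemm}

\pf For $\eta\in\left]0,1\right[$ and $j\in\mathbb N$, consider the stiffness:
\[
\mm_{\eta,j}:=\mm+j\,\psi_\eta,\qquad\psi_\eta(y):=\min\{1,(\eta\,\omega z-v)^+\}.
\]

\step{1}{For fixed $\eta$ and large $j$, $\int\rho(y)\dd\lambda<\delta$ on $\Sigma(\mm_{\eta,j})$.}
Take any $r^j\in\Sigma(\mm_{\eta,j})$ with $j\to\infty$ and $r^j\to r$. Lemma~\ref{lem:lim} applies to this sequence. The measures $\sigma^j:=j\psi_\eta(y^j)\,y^j$ satisfy $|\sigma^j|\le Cp^j$. Dividing by $j$ gives $\psi_\eta(y)=0$ a.e., that is:
\begin{equation}\label{eq:tilt}
v\ge\eta\,\omega z
\end{equation}
almost everywhere, hence quasi-everywhere, on $\Gamma$.

The limit $\sigma$ of $\sigma^j$ satisfies $\sigma_1\le\eta\omega\sigma_2$ and $\alpha\sigma_2\ge0$, and we have $Ba=-\mm(y)y-\sigma$. On $E$, where $\alpha z>0$, it follows that:
\[
\alpha\det(y,Ba)=\alpha z\,\sigma_1-\alpha v\,\sigma_2\le(\eta\,\omega z-v)\,\alpha\sigma_2\le0 .
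\]
Lemma~\ref{lem:lim}(d) gives $v=0$ $\lambda$-a.e. By \eqref{eq:tilt} and \eqref{eq:zeta2}, we then have $\omega z\le0$ and $\rho(y)=0$ $\lambda$-a.e. So $\int\rho(y^j)\dd\lambda^j\to0$ by~\eqref{eq:usc}. As the sequence was arbitrary, the claim is proved.

\step{2}{If $\eta_k\to0$ and the integers $j_k$ are arbitrary, then $\Sigma(\mm_{\eta_k,j_k})\subset U$ for large $k$.}
Take $r^k\in\Sigma(\mm_{\eta_k,j_k})$ with $r^k\to r$. It suffices to show that $r\in\Sigma(\mm)$. Set $\sigma^k:=j_k\psi_{\eta_k}(y^k)\,y^k$. Where $\pm\sigma_2^k>0$, we have $\pm z^k>0$ and $\pm f\alpha>1$. Thus, by~\eqref{eq:e}:
\[
-B^{-1}\sigma^k=\beta^{-1}(\sigma_2^k)^+e_++\beta^{-1}(\sigma_2^k)^-e_--B^{-1}(\sigma_1^k,0).
\]
Add $\beta^{-1}(\sigma_2^k)^\pm$ to $\lambda^k_\pm$. Condition \eqref{eq:h3} holds for the new measures, since $v^k\le C\eta_k|z^k|$ where $\sigma^k\ne0$, and $\int|z^k|\dd p^k$ is bounded. The remaining part of $r^k$ is:
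\[
b^k=-\mm(y^k)B^{-1}y^k-B^{-1}(\sigma_1^k,0).
\]
It converges strongly to $-\mm(y)B^{-1}y$, because $0\le\sigma_1^k\le C\eta_kp^k$. Corollary~\ref{cor:stab} gives $r\in\Sigma(\mm)$.

\medskip
To conclude, take $\eta_k\to0$, choose $j_k$ by Step~1, and then choose $k$ by Step~2. \qed

The second lemma concentrates the springs on arcs of the critical size of~\cite{CM}. Roughly speaking, this leaves their overall effect unchanged and divides their elongation by $\kappa$.

\begin{lemm}\label{lem:conc}
There is a constant $C_0$, depending only on the data of problem~\eqref{eq:SC}, with the following property. Let $\kappa\ge2$, let $\mm$ be a stiffness such that $\int\rho(y)\dd\lambda\le\kappa^{-2}$ on $\Sigma(\mm)$, and let $U\supset\Sigma(\mm)$ be open. Then there is a stiffness $\mm'$ with $\Sigma(\mm')\subset U\cap\{D<C_0/\kappa\}$.
\end{lemm}

\pf Let $M$ be a bound for $\mm$, and $\gamma:=1-1/\kappa$. For large $k$, divide $\Gamma$ into arcs $Q_j$ with lengths between $1/k$ and $2/k$. Given a function $m$ with $0\le m\le M$, set:
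\[
c_j:=\int_{Q_j}m\dd x+k^{-2},\qquad N_km:=\sum_j\frac{c_j}{|I_j|}\,\mathbf 1_{I_j},
\]
where $I_j$ is the arc of length $e^{-\gamma/c_j}$ with the same midpoint as $Q_j$. We have $k^{-2}\le c_j\le(2M+1)/k$. So $I_j$ lies in the middle half of $Q_j$ for large $k$. For fixed $k$, the map $N_k$ is continuous in $L^1$ and its values are bounded in $L^\infty$. Therefore:
\[
\mm_k(y):=\kappa\,\chi_k(y)\,N_k\mm(y),\qquad\chi_k(y):=\min\{1,k(\omega z-v)^+\},
\]
is a stiffness. Take any $r^k\in\Sigma(\mm_k)$ with $r^k\to r$. We shall prove that $r\in\Sigma(\mm)$ and $\limsup D(r^k)<C_0/\kappa$. By compactness of $\mathscr K$, the lemma then holds with $\mm'=\mm_k$ for large $k$.

Write $m:=\mm(y)$, $\nu^k:=N_k\mm(y^k)$ and $\chi^k:=\chi_k(y^k)$, so that $Ba^k=-\kappa\chi^ky^k\nu^k$. Since $\mm(y^k)\to m$ in $L^1$, the measures $\nu^k$ converge weakly-* to $\nu:=m\dd x$.

\step{1}{The potentials $h^k:=S(\nu^k-\nu)$ satisfy, uniformly:}
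\begin{equation}\label{eq:corr}
-o(1)\le h^k\le\gamma+o(1)\ \text{ on }\Gamma,\qquad h^k=\gamma+o(1)\ \text{ on }\textstyle\bigcup_jI_j .
\end{equation}
Given a small $\epsilon>0$, write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is continuous, $0\le\Phi_2\le\Phi$, $\Phi_2=\Phi$ for $|x-x'|\le\epsilon/2$ and $\Phi_2=0$ for $|x-x'|\ge\epsilon$. The contribution of $\Phi_1$ to $h^k$ tends uniformly to $0$.

Consider the contribution of $\Phi_2$ at a point $x\in Q_j$. For $i\ne j$, the arc $I_i$ has mass at most $(M+1)|Q_i|$, and its distance to $x$ is comparable to $\sup_{x'\in Q_i}|x-x'|$. Comparing the sum with an integral, these arcs contribute at most $C(M+1)\,\epsilon|\log\epsilon|$ in total. The same bound holds for $\nu$. The contribution of $I_j$ lies between $0$ and $c_j(\log(1/|I_j|)+C)=\gamma+Cc_j$. For large $k$, it is at least $\gamma-Cc_j$ when $x\in I_j$. This proves~\eqref{eq:corr}. In particular $S\nu^k$ is uniformly bounded on $\Gamma$, so that $\nu^k\rightharpoonup\nu$.

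\step{2}{The cut-off is asymptotically inactive:}
\begin{equation}\label{eq:cut}
\int(1-\chi^k)\,|y^k|\dd\nu^k\to0 .
\end{equation}
For either sign, apply Lemma~\ref{lem:lim}(c) to $\hat\nu^k:=(1-\chi^k)\mathbf 1_{\{\pm z^k\ge0\}}\nu^k$. It gives $\lim y^k\hat\nu^k=y\tilde\nu$ with $0\le\tilde\nu\le\nu$. Since $\omega z^k-v^k\le1/k$ holds $\hat\nu^k$-a.e., we get $(\omega z-v)\tilde\nu\le0$. But $\omega z-v>0$ holds $\nu$-a.e., by the definition of a stiffness. Hence $\tilde\nu=0$. Each component of $y^k$ has a constant sign $\hat\nu^k$-a.e., so \eqref{eq:cut} follows.

\step{3}{The limit $r$ belongs to $\Sigma(\mm)$.}
By \eqref{eq:cut}, $Ba=-\kappa\lim y^k\nu^k$. This measure is parallel to $y$, by Lemma~\ref{lem:lim}(c). So the limits $\lambda_\pm$ of $\lambda^k_\pm$ satisfy \eqref{eq:comp}, by Lemma~\ref{lem:lim}(d).

To identify $a$, we use the symmetry of the bracket. By \eqref{eq:corr}, the measures $\lambda'_\pm:=\lim h^k\lambda^k_\pm$ satisfy $0\le\lambda'_\pm\le\gamma\lambda_\pm$, and $\lim h^ka^k=\gamma a$. Hence \eqref{eq:prod} gives:
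\[
-\frac1\kappa\,Ba=my+[\nu,s]=my+\lim h^ks^k=my+B\bigl(\gamma a+\lambda_+'e_++\lambda_-'e_-\bigr).
\]
Since $\gamma+1/\kappa=1$, this means $a=-mB^{-1}y-\lambda_+'e_+-\lambda_-'e_-$, that is:
\[
r=(\lambda_+-\lambda_+')\,e_++(\lambda_--\lambda_-')\,e_--\mm(y)B^{-1}y .
\]
As $\lambda_\pm/\kappa\le\lambda_\pm-\lambda'_\pm\le\lambda_\pm$, we conclude that $r\in\Sigma(\mm)$. The hypothesis on $\mm$ and \eqref{eq:usc} also yield:
\begin{equation}\label{eq:D1}
\limsup\int\rho(y^k)\dd\lambda^k\le\int\rho(y)\dd(\lambda_++\lambda_-)\le\kappa\cdot\kappa^{-2}=1/\kappa .
\end{equation}

\step{4}{The springs contribute at most $C/\kappa$ to $D$.}
In this step, the constants $C$ depend neither on $\mm$ nor on $\kappa$. Let $b_j$ be the mean value of $\chi^k|y^k|$ on $I_j$. By \eqref{eq:W}, $p^k(I_j)\ge a_1^k(I_j)\ge\kappa\,c_jb_j/C$. On $I_j\times I_j$ we have $\Phi\ge\gamma/c_j-C\ge1/(4c_j)$ for large $k$. Since $\Phi\ge0$, it follows that:
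\begin{equation}\label{eq:b}
\kappa^2\sum_jc_jb_j^2\le C\sum_j\iint_{I_j\times I_j}\Phi\dd p^k\dd p^k\le C\|p^k\|_*^2\le CR^2 .
\end{equation}
The mean oscillation of $|y^k|$ on $I_j$ is at most:
\[
\Bigl(\iint_{I_j\times I_j}\frac{|y^k(x)-y^k(x')|^2}{|x-x'|^2}\dd x\dd x'\Bigr)^{1/2}.
\]
By the Cauchy-Schwarz inequality and \eqref{eq:cut}, we deduce:
\[
\sum_j\int_{I_j}\bigl||y^k|-b_j\bigr|\dd\nu^k\le C\Bigl(\sum_jc_j^2\Bigr)^{1/2}\|y^k\|+\int(1-\chi^k)|y^k|\dd\nu^k\to0 .
\]
Now $\rho(y^k)\le C\min\{1,|y^k|\}$ and $a_1^k\le C\kappa|y^k|\nu^k$, and the function $t\mapsto\min\{t,t^2\}$ is Lipschitz on $[0,+\infty[$. With \eqref{eq:b}, we obtain:
\[
\int\rho(y^k)\dd a_1^k\le C\kappa\int\min\{|y^k|,|y^k|^2\}\dd\nu^k\le C\kappa\sum_jc_jb_j^2+o(1)\le\frac C\kappa+o(1).
\]
Adding \eqref{eq:D1} proves the lemma, with $C_0:=C+2$. \qed

\noindent\textbf{Proof of Proposition~\ref{prop:improve}.} Choose $\kappa\ge2$ with $C_0/\kappa\le\delta$. Apply Lemma~\ref{lem:lift} with $\kappa^{-2}$ in place of $\delta$. Then apply Lemma~\ref{lem:conc} to the resulting stiffness and the same set $U$. \qed

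\section*{Appendix~A: Potential theory on the boundary}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The boundary $\partial\Omega$ is a finite union of closed curves. On each of them, parametrized by arc length, let $|D|$ be the square root of $-{\rm d}^2/{\rm d}x^2$. We endow $H=H^{1/2}(\partial\Omega)$ with the scalar product:
\[
\mathscr E(\varphi,\psi):=\pi^{-1}\bigl\langle(1+|D|)\varphi,\psi\bigr\rangle,
\]
which induces the usual topology. It is a regular Dirichlet form. In particular, $\||\varphi|\|\le\|\varphi\|$ and:
\begin{equation}\label{eq:markov}
\|\varphi^+\|^2\le\mathscr E(\varphi,\varphi^+).
\end{equation}
The Riesz isomorphism is $S=\pi(1+|D|)^{-1}=\pi\int_0^\infty e^{-t}e^{-t|D|}\dd t$. Its kernel $\Phi$ is nonnegative, as the Poisson kernel is, and it vanishes between different curves. On a curve of length $L$, the Fourier coefficients of $\Phi$ differ from those of $-\log|2\sin(\pi(x-x')/L)|$ by a summable sequence. Hence $\Phi(x,x')+\log|x-x'|$ extends continuously to $\partial\Omega\times\partial\Omega$.

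The following facts are classical; see \cite[Chapter~2]{FOT} and \cite{L}. `Quasi-everywhere' means outside a set of zero capacity, and points have zero capacity.
\begin{itemize}
\item Each $\varphi\in H$ has a quasi-continuous representative, unique up to a set of zero capacity. An inequality between quasi-continuous functions that holds almost everywhere on an open set holds quasi-everywhere on it. The same is true on $\Gamma$, which differs from its interior by finitely many points.
\item A nonnegative measure $\mu$ belongs to $H^*$ if and only if $\iint\Phi\dd\mu\dd\mu<\infty$, and this integral then equals $\|\mu\|_*^2$. Such a measure charges no set of zero capacity.
\item If $|\mu|\in H^*$, then $\langle\mu,\varphi\rangle=\int\varphi\dd\mu$ for all $\varphi\in H$, and $S\mu=\int\Phi(\cdot,x')\dd\mu(x')$ quasi-everywhere. In particular, $|\mu|\le\nu$ implies $\|\mu\|_*\le\|\nu\|_*$.
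\end{itemize}

\end{document}
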